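\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sd}{\mathbb{S}^d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[Geodesic design cycles with few arcs]{Geodesic design cycles with few arcs:\\ a Weyl law and its failure on odd spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many arcs a geodesic $t$-design cycle needs. On every closed manifold the count of parameters is attained asymptotically, and for a generic metric it cannot be improved. On $\mathbb{S}^2$ we obtain cycles with $(\frac12+o(1))t^2$ arcs, the number that Hardin and Sloane conjectured for design points. Round spheres of odd dimension $d$ are exceptional: the minimal number of arcs has order $t^{d-1}$ instead of $t^d$.
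\end{abstract}

\maketitle

\section{Introduction}

A geodesic cycle is a closed curve made of finitely many geodesic arcs, whose endpoints are called control points. It may cross itself and retrace arcs. Like a set of quadrature nodes, such a curve is described by finitely many coordinates. This paper asks how many of them are needed for exact integration.

Let $M$ be a closed, connected Riemannian manifold of dimension $d\ge2$, and let $\Pi_t$ be the real span of the Laplace eigenfunctions with eigenvalue at most $t^2$. By Weyl's law,
\[
D_t:=\dim\Pi_t=(a_d+o(1))\vol(M)\,t^d,\qquad a_d:=(2\pi)^{-d}|B|,
\]
where $B$ is the closed unit ball of $\R^d$. A closed curve $\gamma$ of length $\ell(\gamma)$ is a \emph{$t$-design} if
\begin{equation}\label{eq:design}
\frac1{\ell(\gamma)}\int_\gamma f=\frac1{\vol(M)}\int_M f\qquad\text{for all }f\in\Pi_t .
\end{equation}
On the sphere $\sd$ we follow custom and use the polynomials of degree at most $t$. They form the space $\Pi_{\sqrt{t(t+d-1)}}$, so asymptotic statements are not affected.

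For design \emph{points} \cite{DGS}, the optimal order $t^d$ was established by Bondarenko, Radchenko, and Viazovska \cite{BRV} on spheres and by Gariboldi and Gigante \cite{GG} on manifolds. The expected answer is more precise. Since $n$ points have $dn$ coordinates and must satisfy $D_t-1$ equations, about $D_t/d$ points should suffice. On $\mathbb{S}^2$ this is the number $(\frac12+o(1))t^2$ in the conjecture of Hardin and Sloane \cite{HS}. It is supported by large computations \cite{GP,Wo}, but the conjecture is open; see \cite{XX} for the explicit bound $54t^2$.

Design curves were introduced by Ehler and Gr\"ochenig \cite{EG}, who showed that their length is at least of order $t^{d-1}$. This order was attained on $\mathbb{S}^2$ in \cite{EG}, on $\mathbb{S}^3$ by Lindblad \cite{Li}, and recently on all closed manifolds by Ehler \cite{E26}, whose curves can be chosen as simple geodesic cycles. For explicit bounds on the length see \cite{KM}.

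These results do not determine the number of arcs. Ehler, Gr\"ochenig, and Karner \cite{EGK} constructed $2$- and $3$-design cycles on $\mathbb{S}^2$ with four and six arcs. For $t=5$, where $D_t=36$, their numerical search succeeded with $18$ arcs and failed with $12$ and $16$. Further examples come from polytopes \cite{E25}. We write $n_t(M)$ for the least number of arcs of a geodesic $t$-design cycle and answer three questions about it.

\medskip
(i) Is the count of parameters attained? Call a design cycle \emph{nondegenerate} if its arcs are shorter than the injectivity radius and the $D_t-1$ equations in \eqref{eq:design} have a Jacobian of full rank with respect to the control points. Such a cycle has at least $(D_t-1)/d$ arcs.

\begin{tm}\label{tm:upper}
For every $M$ and every $\varepsilon>0$ there are $C,t_0>0$ such that, for all $t\ge t_0$, there is a nondegenerate geodesic $t$-design cycle on $M$ with at most
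\[
(1+\varepsilon)\,\frac{D_t}{d}
\]
arcs and of length at most $Ct^{d-1}$. If $d\ge3$, it can be chosen free of self-intersections.
\end{tm}

Thus the smallest nondegenerate design cycles have $(1+o(1))D_t/d$ arcs on every manifold. On $\mathbb{S}^2$ this is $(\frac12+o(1))t^2$, the Hardin--Sloane count.

\medskip
(ii) Can degenerate cycles do better? For a generic metric they cannot.

\begin{tm}\label{tm:generic}
For a residual set of smooth metrics on $M$, we have $n_t(M)\ge (D_t-1)/d-1$ for all $t$. For these metrics,
\[
\lim_{t\to\infty}\frac{n_t(M)}{t^d}=\frac{|B|\vol(M)}{d\,(2\pi)^d}.
\]
\end{tm}

(iii) Is the round sphere generic in this respect? On a flat torus a single closed geodesic can be a design \cite{Li,Etorus}, so symmetry can defeat the count. On odd spheres it saves exactly one power of $t$.

\begin{tm}\label{tm:odd}
Let $d\ge3$ be odd. There are $c,C>0$ such that
\[
c\,t^{d-1}\le n_t(\sd)\le C\,t^{d-1}\qquad\text{for all }t\in\mathbb{N},
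\]
and the upper bound is attained by cycles of length at most $Ct^{d-1}$.
\end{tm}

The lower bounds allow arcs of any length, and all arcs that we construct are minimizing. We do not determine the order of $n_t(\sd)$ for even $d$, where degenerate cycles might again be smaller, and we make no claim about design points.

The proofs in \cite{BRV,E26} apply a degree argument on a fine partition, which uses a large multiple of $D_t$ parameters. Theorem~\ref{tm:upper} requires almost every coordinate of almost every control point to solve one equation. Our starting point is that a straight line costs almost no arcs, and that two crossing lines can be reconnected into two corners without changing their arclength measure. Corners can therefore be inserted at generic positions without creating an integration error. We then show that generic corners give stable sampling at almost the critical density.

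\subsection*{Outline}
Section~\ref{sec:prelim} collects three general lemmas. Section~\ref{sec:sampling} proves a sampling theorem in $\R^d$ and applies it to corners. Theorems~\ref{tm:upper}, \ref{tm:generic}, and \ref{tm:odd} are proved in Sections~\ref{sec:construction}, \ref{sec:generic}, and \ref{sec:odd}, respectively.

\section{Local Limits and Exact Integration}\label{sec:prelim}

In this section and in Section~\ref{sec:construction} we multiply all distances by $t$ and call the rescaled manifold $M_t$. Its volume is $V=t^d\vol(M)$, its Laplacian is $\Delta_t=t^{-2}\Delta\ge0$, and $D_t=(a_d+o(1))V$. Balls of radius $r$ have volume at most $Cr^d$, and at least $cr^d$ if $r\le1$. Constants are independent of $t$. The \emph{spectrum} of a function on $\R^d$ is the support of its Fourier transform.

\subsection{Kernels and local limits}
For real $\Phi\in C_c^\infty(\R)$, let $K_t^\Phi$ be the kernel of $\Phi(\Delta_t)$, and define $K^\Phi$ on $\R^d$ by $\widehat{K^\Phi}(\xi)=\Phi(|\xi|^2)$. By the semiclassical functional calculus \cite[Thm.~14.9]{Zw},
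\begin{equation}\label{eq:kernel}
|\nabla_x^aK_t^\Phi(x,y)|\le C_{a,N}(1+\dist(x,y))^{-N}\qquad\text{for all }a,N,
\end{equation}
and $K_t^\Phi(x,y)\to K^\Phi(x-y)$ locally uniformly in normal coordinates about arbitrary points $p_t\in M_t$. If $\Phi=1$ on $[0,L^2]$, then $K_t^\Phi$ reproduces $\Pi_{Lt}$. Hence
\begin{equation}\label{eq:max}
\int_{M_t}\ \sup_{B(x,r)}|\nabla^af|\,dx\le C_{a,r,L}\|f\|_1,\qquad f\in\Pi_{Lt}.
\end{equation}
The same bound holds for the sum over a set of \emph{bounded density}, that is, with a bounded number of points in every unit ball. We fix one $\Phi$ that equals $1$ on $[0,1]$ and is supported in $(-\infty,4)$, and write $K_t$ and $K$ for its kernels.

Signed measures $\sigma_t$ on $M_t$ are \emph{locally bounded} if their total variation on unit balls is uniformly bounded. Given $t_k\to\infty$ and $p_k\in M_{t_k}$, a subsequence then converges vaguely in normal coordinates about $p_k$. Following Beurling's method of weak limits \cite{Be}, we study these \emph{local limits} $\sigma$ on $\R^d$. By \eqref{eq:kernel}, the functions $K_t^\Phi\sigma_t$ converge along the subsequence to $K^\Phi*\sigma$, locally uniformly.

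\begin{lemma}\label{lem:local}
If $\sigma_t$ is locally bounded and $K*\sigma=0$ for every local limit $\sigma$, then $|\int f\,d\sigma_t|\le o(1)\|f\|_1$, uniformly for $f\in\Pi_t$.
\end{lemma}

\begin{proof}
We have $|\int f\,d\sigma_t|\le\|K_t\sigma_t\|_\infty\|f\|_1$. Take local limits about the points where $|K_t\sigma_t|$ is maximal.
\end{proof}

\subsection{Positive cubature}
The next lemma uses the argument of Mhaskar, Narcowich, and Ward \cite{MNW}. A set is \emph{$h$-dense} if every point is within distance $h$ of it.

\begin{lemma}\label{lem:cubature}
There is $h_0>0$, depending only on $M$, such that finite $h_0$-dense sets $Y_t\subseteq M_t$ carry locally bounded positive measures $\lambda_t$ that integrate $\Pi_{5t}$ exactly. Every local limit $\lambda$ satisfies
\begin{equation}\label{eq:lambda}
\int\psi\,d\lambda=\int\psi\,dx\quad\text{for all Schwartz functions $\psi$ with spectrum in $4B$.}
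\end{equation}
\end{lemma}

\begin{proof}
Give each point of $Y_t$ the volume of its Voronoi cell, and call this measure $\lambda^0$. For $f\in\Pi_{5t}$, by \eqref{eq:max}, $\lambda^0$ integrates both $f$ and $|f|$ with error at most $Ch_0\|f\|_1$. For small $h_0$ this gives $|\int f\,dx-\int f\,d\lambda^0|\le\frac12\int|f|\,d\lambda^0$. By the Hahn--Banach theorem there is $b$ with $|b|\le\frac12$ such that $\lambda_t=(1+b)\lambda^0$ is exact.

Now let $\Phi=1$ on $[0,16]$, with support in $(-\infty,25)$. Then $K_t^\Phi\lambda_t=1$, hence $K^\Phi*\lambda=1$. Since $\psi=K^\Phi*\psi$, we obtain \eqref{eq:lambda}.
\end{proof}

\subsection{From approximate to exact solutions}
We use the Lyusternik--Graves iteration \cite{Gr} in the following form.

\begin{lemma}\label{lem:newton}
Let $E$ be a finite-dimensional normed space and $F$ a $C^1$ map from $\{u\in\R^J:\|u\|_\infty\le\delta\}$ to $E^*$. Assume that, for all $f\in E$ and all $u$,
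\[
\sum_{j\in J}|\partial_jF(0)f|\ge c\|f\|,\qquad
\sum_{j\in J}|\partial_jF(u)f-\partial_jF(0)f|\le C\|u\|_\infty\|f\|.
\]
If $\|F(0)\|\le\frac c2\min\{\delta,\frac c{2C}\}$, then $F$ has a zero $u$ with $\|u\|_\infty\le 2\|F(0)\|/c$.
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem, every $y\in E^*$ equals $DF(0)v$ for some $v$ with $\|v\|_\infty\le\|y\|/c$. Put $u_0=0$ and $u_{k+1}=u_k+v_k$, where $v_k$ is such a solution for $y=-F(u_k)$. Inductively, the iterates stay in the ball of radius $2\|F(0)\|/c$, and $\|F(u_{k+1})\|\le\frac c2\|v_k\|_\infty\le\frac12\|F(u_k)\|$.
\end{proof}

\section{Sampling Near the Critical Density}\label{sec:sampling}

The critical density for sampling functions with spectrum in $B$ is $a_d$ \cite{La}. If $m$ functionals are read at each location, one hopes for the density $a_d/m$, as in the one-dimensional theory of Papoulis \cite{Pa}. We show that this density can be approached for arbitrary independent functionals without a common zero. The statement is an analytic relative of the asymptotic interpolation theorem of Alexander and Hirschowitz \cite{AH}.

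\subsection{Generic translates}

\begin{prop}\label{prop:sampling}
Let $\varphi_1,\dots,\varphi_m$ be linearly independent, compactly supported distributions on $\R^d$. Assume that the entire functions $\psi_l(\xi)=\varphi_l(e^{i\xi\cdot x})$ have no common real zero with $|\xi|<2$. Let $\varepsilon>0$. For every sufficiently large $P$ there are $x_1,\dots,x_N\in\R^d$ with
\[
N\le(1+\varepsilon)\,a_dP^d/m
\]
and the following property. If $f$ is bounded with spectrum in $B$, and if for at least $N-4$ indices $j$ we have
\[
\varphi_l\big(f(\cdot+x)\big)=0\qquad\text{for all }x\in x_j+P\Z^d,\ l=1,\dots,m,
\]
then $f=0$.
\end{prop}

\begin{proof}
Put $\Theta=[0,2\pi/P]^d$ and $S=\{k\in\frac{2\pi}P\Z^d:|k|\le1+4\pi\sqrt d/P\}$. Then $n:=\#S=(a_d+o(1))P^d$, and $\Theta+S$ contains $B$ and lies in $\{|\xi|<2\}$ for large $P$. Consider the $m\times n$ matrices
\[
A(\theta,x)=\big(\psi_l(\theta+k)\,e^{ik\cdot x}\big)_{l\le m,\ k\in S},\qquad\theta\in\Theta,\ x\in[0,P]^d.
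\]

\emph{Step 1.} Let $r$ be the largest number of zeros of $\psi_c=\sum_lc_l\psi_l$ in $\theta+S$, over all unit vectors $c\in\C^m$ and all $\theta\in\Theta$. We claim that $r=o(P^d)$. The cubes of side $2\pi/P$ centered at these zeros lie in $\{\xi\in2B:|\psi_c(\xi)|\le C/P\}$. The measure of this set tends to $0$ uniformly in $c$. Otherwise, by compactness, some $\psi_c$ would vanish on a set of positive measure, and the $\varphi_l$ would be dependent.

\emph{Step 2.} Fix $\theta$ and a subspace $W\neq0$ of $\C^S$. We claim that, for all $x$ outside the zero set of some non-zero trigonometric polynomial,
\begin{equation}\label{eq:rank}
\operatorname{rank}A(\theta,x)|_W\ \ge\ \begin{cases}m&\text{if }\dim W>r,\\ 1&\text{otherwise.}\end{cases}
\end{equation}
The minors are trigonometric polynomials, so it suffices to find one such $x$. If $A(\theta,x)w=0$ for all $x$, then $w=0$, because the $\psi_l$ have no common zero. This settles the second case.

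Suppose that the rank is less than $m$ for all $x$. Then the rows are dependent over the field of fractions of the trigonometric polynomials. Hence there is a non-zero trigonometric polynomial $c(x)=\sum_qc_qe^{iq\cdot x}$ with coefficients $c_q\in\C^m$ such that
\[
c(x)^{\top}A(\theta,x)w=0\qquad\text{for all }x\text{ and all }w\in W.
\]
Order the frequencies lexicographically. Let $q$ be the largest one with $c_q\ne0$ and, for $w\neq0$, let $k$ be the largest one with $w_k\neq0$. The coefficient of $e^{i(q+k)\cdot x}$ above is $w_k\psi_{c_q}(\theta+k)$, so $\psi_{c_q}(\theta+k)=0$. By Gaussian elimination, $k$ takes $\dim W$ different values as $w$ ranges over $W\setminus\{0\}$. Therefore $\dim W\le r$, which proves \eqref{eq:rank}.

\emph{Step 3.} Let $N'=\lceil n/m\rceil+r+d+1$. For $\theta$ and $x_1,\dots,x_{N'}$, put $W_0=\C^S$ and $W_j=W_{j-1}\cap\ker A(\theta,x_j)$. Call $j$ \emph{bad} if $W_{j-1}\ne0$ and \eqref{eq:rank} fails for $W=W_{j-1}$ and $x=x_j$. If $W_{N'}\ne0$, then at most $n/m+r$ indices are not bad, so at least $d+1$ are bad.

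These conditions concern ranks of real-analytic matrices on compact boxes, so they define globally subanalytic sets. For such sets, the dimension is at most the dimension of the base plus the largest dimension of a fibre, and projections do not increase dimension; see \cite{vdD86} and \cite[Ch.~4, \S1]{vdD}. Given $\theta,x_1,\dots,x_{j-1}$, the points $x_j$ that make $j$ bad form a set of dimension at most $d-1$ by Step~2. Hence the tuples $(\theta,x_1,\dots,x_{N'})$ with $W_{N'}\neq0$ form a set of dimension at most $d+N'd-(d+1)$. Its projection to the variables $x_j$ is a null set.

Put $N=N'+4$, so that $N=(a_d+o(1))P^d/m$. For almost every $x_1,\dots,x_N$, any $N-4$ of the matrices $A(\theta,x_j)$ have trivial common kernel for \emph{all} $\theta\in\Theta$.

\emph{Step 4.} The function $x\mapsto\varphi_l(f(\cdot+x))$ is bounded and has Fourier transform $\psi_l\hat f$. If it vanishes on $x_j+P\Z^d$, then Poisson summation gives
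\[
\sum_{k\in S}\psi_l(\theta+k)\,e^{ik\cdot x_j}\,\hat f(\theta+k)=0
\]
as a distribution in $\theta$ on a neighborhood of $\Theta$. There the matrix obtained by stacking the $A(\theta,x_j)$ has a smooth left inverse. Hence $\hat f$ vanishes near $\Theta+S\supseteq B$, and $f=0$.
\end{proof}

\subsection{Staircases}\label{sec:stairs}
Fix $0<h\le1/20$. Let $G$ be the family of lines in the directions $e_1$ and $e_2$ through the points of $h\Z^d$. We also write $G$ for its arclength measure. This measure is $h\Z^d$-periodic, so that
\begin{equation}\label{eq:grid}
K*G=2h^{1-d}.
\end{equation}

For an integer $b\geq1$, the \emph{block} consists of the segments $[0,(b+1)h]\times\{jh\}$ and $\{jh\}\times[0,(b+1)h]$, $j=1,\dots,b$, in the plane spanned by $e_1,e_2$. At each of its $b^2$ crossings we join the western arm to the northern one, and the southern arm to the eastern one. This turns the block into $2b$ monotone staircases with $4b$ ends and $2b^2$ corners. The arclength measure is unchanged.

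Move one corner in one of the $d$ coordinate directions, and differentiate the integral of $f$ along the staircases. This defines $m=2b^2d$ distributions, the \emph{corner functionals}.

\begin{lemma}\label{lem:corner}
The corner functionals satisfy the hypotheses of Proposition~\ref{prop:sampling}.
\end{lemma}

\begin{proof}
Let $[p,q]$ be an edge with unit direction $e=(q-p)/h$. If its endpoints move with velocities $u_p,u_q$, the derivative of $\int_{[p,q]}f$ is
\[
(u_q\cdot e)f(q)-(u_p\cdot e)f(p)+h\int_0^1\big((1-s)u_p^\perp+su_q^\perp\big)\cdot\nabla f(p+s(q-p))\,ds,
\]
where $\perp$ denotes the component normal to $e$. Suppose that a choice of velocities at the corners gives the zero distribution. Each edge occurs only once, so testing near its interior gives $u_p^\perp=u_q^\perp=0$. The two edges at a corner are perpendicular, hence all velocities vanish. This proves independence.

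Now move a corner $q$ with unit speed along one of its edges. The derivative is $\pm f(q)$ plus a term of modulus at most $\frac h2\|\nabla f\|_\infty$. It is non-zero for $f=e^{i\xi\cdot x}$ with $|\xi|<2$.
\end{proof}

\section{Construction of the Design Cycles}\label{sec:construction}

We now prove Theorem~\ref{tm:upper}. Fix $h\le1/20$ with $3\sqrt d\,h\le h_0$, and fix $b\ge2/\varepsilon$. Choose a large $P\in h\mathbb{N}$ with $P>(b+1)h$, and take $x_1,\dots,x_N$ from Proposition~\ref{prop:sampling}, applied to the corner functionals. The $j$-th \emph{sheet} is the grid $x_j+G$. It contains the disjoint blocks obtained by translating the block by $x_j+P\Z^d$. By \eqref{eq:grid}, the convolution of $K$ with the sum of all sheets is the constant $\rho_0:=2Nh^{1-d}$. All these data are fixed before $t\to\infty$.

\subsubsection*{Strategy}
We cover most of $M_t$ by large cubes and fill each cube with the sheets, reconnected in the blocks. The remaining part of $M_t$ has volume $o(V)$. There we can afford many arcs per unit volume, and we use them to connect the pieces and to cancel the errors at the faces of the cubes. As in \cite{EG,EGK}, an Euler cycle turns the resulting graph into a curve. Finally Lemma~\ref{lem:newton} moves the corners to an exact design.

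\subsection{The cubes}
Put $R=t^{1/3}$. There are coordinate cubes $Q_i=[-R,R]^d$ in $M_t$ with disjoint interiors that cover all but $o(V)$ of the volume, and in whose charts the metric tensor is $\delta_{jk}+o(1)$ with derivatives $O(1/t)$. To see this, cover all but $\eta$ of the volume of $M$ by finitely many disjoint balls of radius less than $\eta$. Fill these with grid cubes in normal coordinates multiplied by $t$, and let $\eta\to0$ slowly as $t\to\infty$.

A coordinate segment in $Q_i$ and the geodesic arc with the same endpoints are $O(R^2/t)$-close in $C^1$. We always replace segments by these arcs, which does not affect local limits. For $a=1,\dots,6$, let $Q^a$ be the union of the concentric cubes $[-R+a\sqrt R,R-a\sqrt R]^d$. Then
\[
\vol(M_t\setminus Q^6)=\eta_tV\qquad\text{with }\eta_t\to0 .
\]
The \emph{outer region} $O=M_t\setminus\operatorname{int}Q^2$ is connected, since $d\ge2$. We choose a function $0\le\chi\le1$ with $\chi=1$ on $Q^4$, support in $Q^3$, and $|\nabla\chi|\le C/\sqrt R$.

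\subsection{The initial cycle}
We build a multigraph whose edges are geodesic arcs. A \emph{double arc} is a pair of edges along the same arc. Geometric crossings are not vertices unless we say so.

\begin{enumerate}[label=(\Alph*),leftmargin=*]
\item For every cube, every sheet, and every line of this sheet that meets the open cube, take the arc between the two points where the line leaves the cube. We call these arcs \emph{plain}, and write $\tau_t$ for their arclength measure.
\item Take a second copy of these lines, with the same endpoints. In this copy, replace every block that lies in the open cube by its staircases. The new vertices are the corners and the ends of the staircases. The resulting paths are monotone, so they begin and end on the boundary of the cube.
\item Take a maximal $h$-separated subset of $M_t$, and let $Z$ consist of those of its points that have distance less than $h$ from $O$. Join any two points of $Z$ at distance less than $2h$ by a double arc. This graph is connected, because $O$ is. Join each endpoint of a plain arc by a double arc to a different point of $Z$ at distance at most $3h$.
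\item At each point of $Z$ attach a double arc of length $h$. Its other end is a new vertex, called a \emph{tip}.
\end{enumerate}

Let $\beta_t$ be the arclength measure of (A)--(D). It is locally bounded. We can therefore fix an even integer $\kappa\ge4$ such that
\[
\rho:=\kappa\rho_0\ge\|K_t\beta_t\|_\infty\qquad\text{for all large }t.
\]
The union of the plain arcs and $Z$ contains a finite $h_0$-dense set. Let $\lambda_t$ be the measure on this set from Lemma~\ref{lem:cubature}, and define
\begin{equation}\label{eq:nu}
\nu_t=(\kappa-2)\chi\,\tau_t+w_t1_{\{\chi<1\}}\lambda_t,\qquad
w_t=\big(\rho-(\kappa-2)\rho_0\chi-K_t\beta_t\big)_+ .
\end{equation}
This is the mass that is still missing. We add it by means of $o(V)$ arcs. Inside the cubes we repeat long arcs. Elsewhere we use short detours, a device similar to that of \cite{E26}.

\begin{enumerate}[label=(\Alph*),leftmargin=*,start=5]
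\item If a plain arc meets $Q^5$, then its part in $Q^5$ lies in a subarc contained in $Q^4$. Add $\kappa-2$ copies of this subarc. Subtracting them from $\nu_t$ leaves a positive, locally bounded measure $\nu_t'$. It is carried by the part $T$ of the plain arcs and of $Z$ that lies outside $Q^5$.
\item Put $s=\sqrt{\eta_t}$ and take a maximal $s$-separated subset of $T$. It has $O(\eta_tV/s)$ points. Move the mass of $\nu_t'$ to the nearest of these points. At a point that receives the mass $a>0$, attach $\lceil a/2s\rceil$ double arcs of equal length, so that the added edges have total length $a$.
\end{enumerate}

In (E) and (F) we subdivide the plain arcs at the points of attachment. Step (F) uses $O(\eta_tV/s)=o(V)$ arcs and moves the mass of $\nu_t'$ by at most $2s\to0$.

The multigraph is connected and all its degrees are even. Let $\gamma_0$ be an Euler cycle and $\mu_t$ its arclength measure. Every local limit of $\mu_t-\beta_t-\nu_t$ is zero.

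There are $O(V/R)$ plain arcs and $o(V)$ points in $Z$. Thus all but $o(V)$ arcs come from the blocks in (B). There are at most $(1+o(1))NV/P^d$ blocks, and each contributes $2b^2+4b$ arcs. Since $m=2b^2d$, the number of arcs of $\gamma_0$ is at most
\begin{equation}\label{eq:count}
(2b^2+4b)\,\frac{(1+\varepsilon)a_dV}{2b^2d}+o(V)\le\big((1+\varepsilon)^2+o(1)\big)\frac{D_t}d .
\end{equation}

\subsection{The initial cycle is almost a design}

\begin{lemma}\label{lem:approx}
Uniformly for $f\in\Pi_t$, we have $\big|\int_{\gamma_0}f-\rho\int_{M_t}f\big|\le o(1)\|f\|_1$.
\end{lemma}

\begin{proof}
Since $\int f\,d\beta_t=\int f\,K_t\beta_t\,dx$, it suffices to apply Lemma~\ref{lem:local} to the measures $\mu_t-\beta_t+(K_t\beta_t-\rho)\,dx$. They have the same local limits as
\[
\sigma_t=\nu_t+(K_t\beta_t-\rho)\,dx .
\]
Let $\sigma$ be a local limit about points $p_k$. Passing to a subsequence, we may assume that $\beta_t,\tau_t,\lambda_t$ have limits $\beta,\tau,\lambda$, and that one of two cases occurs.

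\emph{Case 1: $\dist(p_k,Q^3)$ is bounded.} Then only (A) and (B) contribute to $\beta$. The measure $\tau$ is the sum of the sheets up to a rigid motion, and $\beta=2\tau$, because reconnection preserves arclength. Hence $K*\tau=\rho_0$ and $K*\beta=2\rho_0$. We may assume that $\chi$ tends locally uniformly to a constant $a$. Then $w_t$ tends to $(\kappa-2)\rho_0(1-a)$. If $a<1$, the indicator in \eqref{eq:nu} is eventually $1$ on compact sets, and if $a=1$, it multiplies a function that tends to $0$. In both situations
\[
\sigma=(\kappa-2)\big(a\tau+(1-a)\rho_0\lambda-\rho_0\,dx\big).
\]
Since $K*\lambda=1$ by \eqref{eq:lambda}, we obtain $K*\sigma=0$.

\emph{Case 2: $\dist(p_k,Q^3)\to\infty$.} Then $\chi$ eventually vanishes on compact sets. By the choice of $\kappa$, the functions $w_t$ tend to $w=\rho-K*\beta$, and $\sigma=w\,(\lambda-dx)$. The function $w$ is bounded with spectrum in $2B$. Hence $K(x-\cdot)w$ is a Schwartz function with spectrum in $4B$, and $K*\sigma=0$ by \eqref{eq:lambda}.
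\end{proof}

\subsection{A Marcinkiewicz--Zygmund inequality for the first variation}
The corners and the tips are called \emph{movable}. They have degree $2$, so each occurs once as a control point, and they have bounded density. We move each corner in the coordinates of its cube, and each tip along its geodesic. All other control points stay fixed. Let $u\in\R^J$ collect these displacements, and let $z_j$ be the control point to which the variable $u_j$ belongs. For $\|u\|_\infty\le h/(10d)$ we obtain a cycle $\gamma_u$ and define
\[
F(u)f=\int_{\gamma_u}f-\rho\int_{M_t}f,\qquad f\in\Pi_t .
\]
Put $\Lambda_j=\partial_jF(0)$. If $z_j$ is a tip, then $\Lambda_jf=2f(z_j)$.

\begin{lemma}\label{lem:mz}
There is $c>0$ such that the following holds for large $t$. If $J'\subseteq J$ omits the variables of at most four control points, then
\[
\sum_{j\in J'}|\Lambda_jf|\ge c\|f\|_1\qquad\text{for all }f\in\Pi_t .
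\]
\end{lemma}

\begin{proof}
Let $\omega_k(x,y)=(1+\dist(x,y)/k)^{-d-1}$. We claim that there is an integer $k$ such that, for all $t\ge k$, all $J'$, all $f\in\Pi_t$, and all $y\in M_t$,
\begin{equation}\label{eq:weighted}
\sup_x\,\omega_k(x,y)|f(x)|\le k\sup_{j\in J'}\omega_k(z_j,y)|\Lambda_jf| .
\end{equation}
The lemma follows: bound the left side below by $|f(y)|$ and the supremum on the right by the sum, and integrate over $y$.

Suppose that \eqref{eq:weighted} fails for every $k$, with data $t_k,J_k',f_k,y_k$. Let the supremum on the left be attained at $p_k$, and normalize $|f_k(p_k)|=1$. The triangle inequality gives $\omega_k(p_k,y)/\omega_k(x,y)\le1/\omega_k(x,p_k)$. Therefore
\[
|f_k(x)|\le\frac1{\omega_k(x,p_k)},\qquad|\Lambda_jf_k|\le\frac1{k\,\omega_k(z_j,p_k)}\quad(j\in J_k').
\]
By \eqref{eq:kernel}, a subsequence of $(f_k)$ converges locally in $C^1$, in normal coordinates about $p_k$, to a function $f$ with $\|f\|_\infty=|f(0)|=1$. We have $f=K^\Phi*f$ whenever $\Phi=1$ on $[0,1]$, so the spectrum of $f$ lies in $B$.

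Assume first that $p_k\in Q^1$ for infinitely many $k$. Then all blocks within distance $\sqrt R/2$ of $p_k$ have been reconnected. Along a subsequence the periodic pattern converges, and the $\Lambda_j$ converge to the corner functionals. After a rigid motion, $f$ is thus annihilated by the corner functionals of all blocks in at least $N-4$ sheets. Proposition~\ref{prop:sampling} gives $f=0$, a contradiction.

Otherwise, the ball of radius $\sqrt R/2$ about $p_k$ eventually lies in $O$. Every point of $O$ is within $2h$ of a tip, so at least five tips lie within $12h$ of $p_k$. One of them is not omitted, and hence $f$ has a zero within $12h$ of the origin. Bernstein's inequality $\|\nabla f\|_\infty\le\|f\|_\infty$ gives $1=|f(0)|\le12h<1$, again a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{tm:upper}}
Every arc of $\gamma_u$ with a movable endpoint $z_j$ has length between $h/2$ and $2h$. The integral of $f$ along it is a smooth function of the endpoints, whose second derivatives are bounded by $C\max_{a\le2}\sup_{B(z_j,3h)}|\nabla^af|$. Summing with \eqref{eq:max}, we obtain
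\begin{equation}\label{eq:second}
\sum_{j\in J}|\partial_jF(u)f-\Lambda_jf|\le C\|u\|_\infty\|f\|_1 .
\end{equation}
By Lemmas~\ref{lem:approx} and \ref{lem:mz}, Lemma~\ref{lem:newton} applies for large $t$, with $E=(\Pi_t,\|\cdot\|_1)$. It yields a zero $u$ of $F$ with $\|u\|_\infty=o(1)$.

Taking $f=1$ shows that $\gamma_u$ has length $\rho V$ in $M_t$, that is, length $\rho\vol(M)\,t^{d-1}$ in $M$. Hence $\gamma_u$ is a $t$-design. Its number of arcs is bounded by \eqref{eq:count}, which is the required bound after renaming $\varepsilon$. All arcs have length $O(R)$, far below the injectivity radius of $M_t$. By Lemma~\ref{lem:mz} and \eqref{eq:second}, the differential $DF(u)$ is surjective, and it remains so if any four control points are held fixed. In particular, $\gamma_u$ is nondegenerate.

Finally let $d\ge3$. Regard $F$ as a smooth function of all control points of the cycle, where repeated visits to a vertex count as different control points. Near $\gamma_u$ its zero set is a manifold. By the previous paragraph, the projection of this manifold to any four or fewer control points is a submersion. Since $d\ge3$, two non-consecutive arcs meet only for a null set of their four endpoints. Two consecutive arcs have a second common point only if they leave their common endpoint in the same direction, which is a null set of triples. Preimages of null sets under submersions are null. Hence almost every zero of $F$ near $\gamma_u$ is a simple, nondegenerate design cycle with the same length and number of arcs. \qed

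\section{The Lower Bound for Generic Metrics}\label{sec:generic}

Sard's theorem alone does not give Theorem~\ref{tm:generic}, because the geodesics and the eigenfunctions both depend on the metric. We use transversality in the spirit of Uhlenbeck \cite{Uh}, with perturbations so thin that they change the curve but hardly the eigenfunctions.

\subsection{Thin perturbations}
Give the space of smooth metrics the $C^\infty$ topology. For $D\ge2$, let $\mathcal M_D$ be the open set of metrics whose $D$-th eigenvalue, counted with multiplicity and starting with the eigenvalue $0$, is smaller than the next one. Every metric with $D_t=D$ for some $t$ lies in $\mathcal M_D$. For $g\in\mathcal M_D$, let $E_g$ be the span of the non-constant ones among the first $D$ eigenfunctions. Applying the spectral projection onto $E_g$ to a fixed basis, we obtain locally in $g$ a basis $f_1^g,\dots,f^g_{D-1}$ that depends smoothly on $g$. Countably many such neighborhoods cover $\mathcal M_D$.

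Consider $g_s=e^{2sv}g$, and denote the derivative at $s=0$ by a dot. Then
\[
\dot\Delta\psi=-d\,v\Delta\psi-(d-2)\operatorname{div}(v\nabla\psi).
\]
For fixed smooth $\psi$ and $p>d$, this is $O(\|v\|_p)$ in $W^{-1,p}$. The function $\dot f_j$ is a contour integral of $(\Delta-z)^{-1}\dot\Delta(\Delta-z)^{-1}f_j$. Elliptic regularity gives $\|\dot f_j\|_\infty\le C\|v\|_p$. The same bound holds for each derivative of $\dot f_j$ at a fixed positive distance from the support of $v$. We apply this after multiplying $v$ by a cutoff that equals $1$ near a given curve and is supported in a thin tube:

\begin{itemize}
\item[($*$)] Without changing the germ of $v$ along the curve, we can make $\dot f_j$ arbitrarily small, uniformly on $M$ and with any fixed number of derivatives at points outside the original support of $v$.
\end{itemize}

\begin{lemma}\label{lem:sard}
Let $Y$ be a manifold with $\dim Y<N$, and let $\Psi(g,y)\in\R^N$ be smooth on an open set of pairs of a metric $g$ and a point $y\in Y$. The metrics $g$ for which there is $y$ with $\Psi(g,y)=0$ and $D\Psi(g,y)$ surjective form a meagre set.
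\end{lemma}

\begin{proof}
Near such a pair, choose a finite-dimensional space $H$ of variations of the metric such that $D\Psi$ is surjective on $H\times T_yY$ throughout a neighborhood $U\times Y_0$, with $Y_0$ compact. The set of $g\in U$ with a zero in $Y_0$ is closed in $U$. On each slice $(g+H)\times Y$ these zeros lie in a manifold of dimension less than $\dim H$, whose projection to $g+H$ is null. Hence this set of metrics is nowhere dense. Countably many such neighborhoods suffice.
\end{proof}

\begin{lemma}\label{lem:nonvanishing}
For all $g\in\mathcal M_D$ outside a meagre set, no non-zero $f\in E_g$ vanishes on a geodesic arc.
\end{lemma}

\begin{proof}
Put $N=2d+D$. For a chart from a countable atlas and a multi-index $\alpha$, consider
\[
\Psi(g,x,\xi,c)=\Big(\partial^\alpha\textstyle\sum_jc_jf_j^g\,\big(\exp_x^g(l\xi)\big)\Big)_{l=1}^N,\qquad (x,\xi)\in TM,\ c\in\R^{D-1},
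\]
wherever these points lie in the chart. The parameters $(x,\xi,c)$ form a manifold of dimension $N-1$. By Lemma~\ref{lem:sard}, it suffices to show that a function $f\ne0$ vanishing on an arc produces a zero of one of these maps at which the differential is surjective.

The function $f$ does not vanish to infinite order at any point. Otherwise so would all $\Delta^kf$, and hence all eigencomponents of $f$, contrary to unique continuation \cite{Ar}. Consider the least order of vanishing along a short subarc. We find a derivative $\psi=\partial^\alpha f$ and an embedded subarc $\zeta(r)=\exp_x(r\xi)$, $0\le r\le N$, along which $\psi=0$ and $d\psi\neq0$. This gives a zero of $\Psi$.

For each $l$, take $v$ vanishing along $\zeta$ and supported near a compact part of $\zeta((l-1,l))$, away from $\zeta(0),\dots,\zeta(N)$. The variation $W$ of the geodesic satisfies
\[
W''+\operatorname{Riem}(W,\zeta')\zeta'=|\xi|^2\nabla v,\qquad W(0)=W'(0)=0 .
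\]
The right side can be any normal field with compact support in $(l-1,l)$. Thus $W=0$ on $[0,l-1]$, and $W(l)$ can be any normal vector. Since $d\psi\neq0$ annihilates $\zeta'$, we can arrange $d\psi(W(l))=1$. By ($*$), the derivatives of $\Psi$ in these $N$ directions form a triangular matrix with unit diagonal, up to an arbitrarily small error. Hence $D\Psi$ is surjective.
\end{proof}

\subsection{Proof of Theorem~\ref{tm:generic}}
Fix $D$ and $n$ with $d(n+1)<D-1$. A chain of $n$ geodesic arcs is given by $y=(x,\xi_1,\dots,\xi_n)$ with $\xi_l\in T_xM\setminus\{0\}$: we follow $\xi_1$ for unit time, transport the other vectors in parallel, and continue with $\xi_2$, and so on. These parameters form a manifold of dimension $d(n+1)$. Denote the chain by $\gamma$ and put
\[
\Psi(g,y)=\Big(\int_\gamma f_j^g\Big)_{j=1}^{D-1}.
\]
A design cycle with $n$ arcs for $\Pi_t=\R\oplus E_g$ is a zero of $\Psi$. We show that $D\Psi$ is surjective whenever $g$ is as in Lemma~\ref{lem:nonvanishing}.

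Two short geodesic arcs meet in at most one point or in a common subarc. Hence there is an open subarc $I$ without control points that has a neighborhood in which $\gamma$ consists of $I$ alone, with constant multiplicity. Extend any $v\in C_c^\infty(I)$ to a function supported in this neighborhood, with normal derivative zero along $I$. Then $\gamma$ remains a chain of $n$ geodesic arcs for $g_s=e^{2sv}g$, with a parameter $y(s)$ that is smooth in $s$. The derivative of $\Psi(g_s,y(s))$ at $s=0$ is
\[
\Big(\int_\gamma vf_j+\int_\gamma\dot f_j\Big)_{j=1}^{D-1}.
\]
The $f_j$ are linearly independent on $I$, so the first terms span $\R^{D-1}$ as $v$ varies. The second terms can be made arbitrarily small by ($*$). Thus $D\Psi$ is surjective.

By Lemma~\ref{lem:sard}, the metrics in $\mathcal M_D$ that admit such a design cycle form a meagre set. Taking the union over all $D$ and $n$ proves the lower bound. The limit follows from Theorem~\ref{tm:upper} and Weyl's law. \qed

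\section{Spheres of Odd Dimension}\label{sec:odd}

We return to the unit sphere and to polynomials of degree at most $t$. The lower bound in Theorem~\ref{tm:odd} holds in every dimension. A cycle with $n$ arcs lies in $n$ great circles, and on each of them the polynomials of degree at most $t/2$ span a space of dimension at most $t+1$. If $n<ct^{d-1}$, some non-zero polynomial $p$ of degree at most $t/2$ vanishes on the cycle, and \eqref{eq:design} fails for $p^2$.

\subsubsection*{Strategy}
Hopf circles reduce the design problem to a space of dimension $d-1$, a reduction that Lindblad used for curves \cite{Li,Li2}. The circles of one Hopf fibration are disjoint, so we use several fibrations and link their circles by further full circles. We may assume that $t$ is large.

\subsection{Hopf circles and nodes}
Since $d+1$ is even, compactness provides orthogonal matrices $J_1,\dots,J_r$ with $J_i^2=-\mathrm{Id}$ such that $J_1x,\dots,J_rx$ span $x^\perp$ for every $x\in\sd$. The great circles $\{e^{sJ_i}x:s\in\R\}$ are said to have \emph{type} $i$. They are the fibres of a Riemannian submersion $\pi_i:\sd\to X_i$ onto a manifold of dimension $d-1$. All volumes are now normalized to $1$.

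Let $E_i$ be the space of polynomials of degree at most $t$ that have mean zero and are constant on the circles of type $i$. It suffices to find $O(t^{d-1})$ typed circles, counted with multiplicity, whose union is connected and for which
\begin{equation}\label{eq:hopf}
\sum_{\Gamma\text{ of type }i}f(\Gamma)=0\qquad\text{for all }f\in E_i,\ i=1,\dots,r.
\end{equation}
Indeed, averaging over the circles of type $i$ maps polynomials of degree at most $t$ and mean zero into $E_i$. Thus \eqref{eq:hopf} is the design property of the union. We splice the circles into one cycle, one at a time. Each splice cuts one existing arc and adds a circle divided into three arcs.

For $f\in E_i$, the functions $J_lx\cdot\nabla f(x)$ are polynomials of degree at most $t$, and the sum of their moduli is comparable to $|\nabla f|$. Moreover $|\nabla f|$ and $|\nabla^2f|$ are constant on the fibres. Hence \eqref{eq:max} gives, for fixed $a$,
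\begin{equation}\label{eq:maxhopf}
\int_{X_i}\ \sup_{B(y,a/t)}\big(|\nabla f|+t^{-1}|\nabla^2f|\big)\,dy\le C_a\|\nabla f\|_1 .
\end{equation}
In this section, bounded density refers to balls of radius $1/t$. Over a set of bounded density, the sum of the integrand in \eqref{eq:maxhopf} is at most $Ct^{d-1}\|\nabla f\|_1$.

Fix a small $h>0$, and let the set of \emph{nodes} $Y_i\subseteq X_i$ be maximal $h/t$-separated. Its Voronoi cells have volume comparable to $t^{1-d}$. The proof of Lemma~\ref{lem:cubature}, applied to $\R\oplus E_i$, yields weights $\lambda_y$ between two positive constants such that, for $f\in E_i$,
\begin{equation}\label{eq:nodes}
\sum_{y\in Y_i}\lambda_y=t^{d-1},\qquad\sum_{y\in Y_i}\lambda_yf(y)=0,\qquad\sum_{y\in Y_i}|\nabla f(y)|\ge ct^{d-1}\|\nabla f\|_1 .
\end{equation}
The last inequality holds because, by \eqref{eq:maxhopf}, the Voronoi sum of $|\nabla f|$ differs from $\|\nabla f\|_1$ by at most $Ch\|\nabla f\|_1$.

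\subsection{A connected family of circles}
Through every point of $\sd$ passes a small, smoothly embedded, closed $(d-1)$-dimensional cube that is transversal to all $r$ fibrations, and on which each $\pi_i$ is a bi-Lipschitz embedding. Fix finitely many such cubes whose projections cover every $X_i$. Lift each node $y\in Y_i$ to a point $p_y$ in one of them. The points $p_y$ have bounded density.

For $p\in\sd$ and $u\in\R^r$, put $q_0=p$ and $q_l=e^{u_lJ_l/t}q_{l-1}$, and write $q(p,u)=q_r$. The \emph{chain} of $(p,u)$ consists of the circles of type $l$ through $q_l$, for $l=1,\dots,r$. Its union is connected and contains $p$ and $q(p,u)$. By the spanning property and the inverse function theorem, any two points at distance $O(1/t)$ are joined by a chain with $\|u\|_\infty=O(1)$.

Place a grid of mesh $1/t$ in each cube, and take the following circles.
\begin{itemize}[leftmargin=*]
\item Join neighboring grid points by chains, and join each $p_y$ by a chain to a nearest grid point of its cube. Connect corners of the different cubes by a finite family of typed circles that does not depend on $t$.
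\item For each node $y\in Y_i$ introduce a variable $u_y\in[-1,1]^r$, and take the chain of $(p_y,u_y)$.
\item For each node $y\in Y_i$ take $m_y\ge1$ copies of the circle of type $i$ through $q(p_y,u_y)$.
\end{itemize}
We call the circles in the last item \emph{main} and the others \emph{auxiliary}. The union is connected for every $u=(u_y)$. Apart from the fixed finite family, each auxiliary circle passes within $O(1/t)$ of a grid point, with $O(1)$ circles per grid point. Since $\pi_i$ is bi-Lipschitz on the cubes, the auxiliary circles of type $i$ have bounded density in $X_i$.

It remains to choose the multiplicities. At $u=0$, assign each auxiliary circle of type $i$ to a nearest node in $Y_i$. The node $y$ receives $c_y=O(1)$ circles. Let $\kappa$ be a large integer. Choose a rooted spanning tree on $Y_i$ with edges of length at most $2h/t$; it has bounded degree. Starting from the values $\kappa\lambda_y$ and working from the leaves, round each value down and pass its fractional part to the parent. The root ends with an integer, since the total is $\kappa t^{d-1}$. We obtain integers $n_y=\kappa\lambda_y+O(1)$, and mass at most $1$ has been moved along each edge. Put $m_y=n_y-c_y$. Then $m_y$ is comparable to $\kappa$.

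\subsection{Proof of Theorem~\ref{tm:odd}}
On $E=\bigoplus_iE_i$ we use the norm $\|f\|=t^{d-2}\sum_i\|\nabla f_i\|_1$ and define
\[
F(u)f=\frac1\kappa\sum_{i=1}^r\ \sum_{\Gamma\text{ of type }i}f_i(\Gamma).
\]
In the following estimates the constants depend neither on $t$ nor on $\kappa$.

At $u=0$, the circles of type $i$ arise from the measure $\kappa\sum_y\lambda_y\delta_y$ by moving bounded masses of bounded density over distances $O(1/t)$. By \eqref{eq:nodes} and \eqref{eq:maxhopf},
\[
\|F(0)\|\le C/\kappa .
\]
For $y\in Y_i$, the main circles contribute $\frac{m_y}{\kappa t}\,J_lp_y\cdot\nabla f_i(p_y)$ to the derivative of $F(u)f$ at $u=0$ with respect to the $l$-th coordinate of $u_y$. By \eqref{eq:nodes}, the moduli of these terms add up to at least $c\|f\|$. By \eqref{eq:maxhopf}, the auxiliary circles contribute at most $C\|f\|/\kappa$ in total.

Finally, each circle depends on at most one $u_y$. The second derivatives of $f_i(\Gamma)$ are bounded by $Ct^{-2}\sup(|\nabla f_i|+|\nabla^2f_i|)$, where the supremum is taken over a ball of radius $C/t$. Since $m_y\le C\kappa$, \eqref{eq:maxhopf} gives the second hypothesis of Lemma~\ref{lem:newton}.

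For a sufficiently large fixed $\kappa$, that lemma provides a zero of $F$, which is \eqref{eq:hopf}. The family has $O(t^{d-1})$ circles. The spliced cycle therefore has $O(t^{d-1})$ arcs and length $O(t^{d-1})$. \qed

\end{document}
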